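\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathsf T}
\newcommand{\e}{\mathrm e}
\newcommand{\Normal}{\mathsf N}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\ts}{\theta^\star}
\newcommand{\ols}{\widehat\theta^{\sf OLS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{arg\,min}
\let\hat\widehat

\begin{document}

\begin{center}
{\bf\Large On the design-dependent limits of efficient estimation}
\end{center}
\begin{center}
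Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask how well a convexly constrained regression vector can be estimated, at a given design matrix, by a computationally efficient procedure. We first consider general-purpose estimators, which access the constraint by solving convex programs over it. For every design of full column rank and every symmetric convex constraint, we determine their optimal risk, in a local sense and up to a logarithmic factor, as the value of an explicit convex program. This rate is attained in polynomial time by a variational inequality that has the Lasso and soft thresholded least squares as special cases. It can exceed the minimax risk by a polynomial factor. Beating it on all statistically negligible enlargements of the constraint then takes a number of convex programs exponential in that factor. This lower bound is unconditional. For the $\ell_1$ ball in $\R^d$, the planted sparse vector conjecture implies that the largest gap, $d^{1/2+o(1)}$, is suffered by every polynomial-time estimator. For arbitrary designs of rank $r$ and arbitrary norm losses, the best ratio to the minimax risk that an efficient general-purpose estimator can guarantee is $r^{2/3}$, up to a logarithmic factor.
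\end{abstract}

\section{Introduction}

We study the linear model
\begin{equation}\label{eq:model}
y=X\ts+w,\qquad w\sim\Normal(0,\sigma^2I_n),\qquad \ts\in\Theta .
\end{equation}
Here $X\in\R^{n\times d}$ is a fixed design and $\Theta\subset\R^d$ is a \emph{symmetric convex body}, that is, the unit ball of a norm $\|\cdot\|_\Theta$. The leading example is an $\ell_1$ ball. The minimax risk at the design $X$ is
\[
\M(\Theta,X)=\inf_{\hat\theta}\sup_{\ts\in\Theta}\E\|\hat\theta-\ts\|_2^2 .
\]

Pathak and Ma~\cite{PM} showed that an ill-conditioned design can make the Lasso suboptimal by a polynomial factor, however it is tuned. They also gave a remedy: soft thresholding the ordinary least squares estimate is rate-optimal in the worst case over designs with $X^\T X/n\succeq I_d/B$. That worst case is an orthogonal design, and the design in hand may be much easier. This leaves a basic question. \emph{What is the best risk that an efficient estimator can attain at a given design, and is it the minimax risk?}

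Until Section~\ref{sec:singular} we assume, as in~\cite{PM}, that $X$ has full column rank. The least squares estimate $\ols$ then has law $\Normal(\ts,\Sigma)$, and we write
\[
\Sigma=\sigma^2(X^\T X)^{-1},\qquad \nu=\|\Sigma\|_{\rm op}.
\]
Thus $\nu=\sigma^2B/n$ for the smallest admissible $B$. It is the cost of estimating one additional unconstrained parameter. We write $h_\Theta(u)=\max_{\theta\in\Theta}\ip u\theta$ and $\sym G=(G+G^\T)/2$. The symbol $\lesssim$ hides universal constants only.

\subsection{A motivation from covariate shift, and a model of computation}

Suppose that predictions will be evaluated on a target population with second moment matrix $Q\succ0$. The excess risk is then $\|Q^{1/2}(\hat\theta-\ts)\|_2^2$. The substitution $\theta\mapsto Q^{1/2}\theta$ turns this into the $\ell_2$ error, but it changes both the design and the constraint. We therefore want a method that accepts any pair $(\Theta,X)$. The choice $Q=X^\T X/n$ covers in-sample prediction.

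Such a method needs a way to access $\Theta$. An \emph{oracle for $\Theta$} receives a convex function $f\colon\R^d\to\R$ and returns a minimizer over $\Theta$ together with a certificate of optimality. That is, it returns some pair $(\theta,u)$ such that
\begin{equation}\label{eq:oracle}
\theta\in\Theta,\qquad -u\in\partial f(\theta),\qquad \ip u\theta=h_\Theta(u).
\end{equation}
A \emph{general-purpose estimator} sees $(X,\sigma,y)$ and queries the oracle adaptively. It may randomize, and it may do unlimited computation between queries. Membership, separation and projection each take one query. The model therefore contains constrained and norm-penalized convex $M$-estimators, with any preconditioning and data-driven tuning, as well as Markov chain samplers on $\Theta$.

Our own estimators use only projections and run in polynomial time. As is customary, we regard convex programs as solved exactly. The ellipsoid method solves them in time polynomial in the dimensions and in the logarithms of the accuracy and of the conditioning of $X$ and $\Theta$~\cite{GLS}.

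\subsection{Determining the rate of efficient estimation}

The rate turns out to be the value of a convex program over pairs of $d\times d$ matrices:
\begin{equation}\label{eq:C}
\Cc(\Theta,X)=\min\Big\{\tr(Z\Sigma)+\E_{\xi\sim\Normal(0,\Sigma)}\,h_\Theta(G\xi)\ :\ Z\succeq0,\ \ Z+\sym G\succeq I_d\Big\}.
\end{equation}
The matrix $G$ need not be symmetric. The constraint divides the loss into two parts. One part is paid for by a variance, and the other by a Gaussian width. We abbreviate $\M=\M(\Theta,X)$ and $\Cc=\Cc(\Theta,X)$.

\begin{theo}\label{thm:main}
There are universal constants $c_\ell,c_u>0$ such that the following hold for every $X$ of full column rank and every symmetric convex body $\Theta$.
\begin{enumerate}[label=(\alph*)]
\item A single polynomial-time general-purpose estimator satisfies
\[
\sup_{\ts\in\Theta}\E\|\hat\theta-\ts\|_2^2\le 3\,\Cc .
\]
It uses a randomized preprocessing step, independent of $y$, which succeeds with probability $1-\delta$ in time polynomial in $\log(1/\delta)$.
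\item Suppose that $\Cc\ge c_u\,t\log(2d)\,(\M+\nu)$ for some $t\ge1$. For every general-purpose estimator making at most $\e^t$ queries, there are a symmetric convex body $\Theta'\supset\Theta$, an oracle for it, and a point $\ts\in\Theta'$ such that
\[
\M(\Theta',X)\le c_u\big(\M+\nu\log(2d)\big),\qquad \Cc(\Theta',X)\le16\,\Cc,
\]
and yet, when run with that oracle, the estimator has
\[
\E\|\hat\theta-\ts\|_2^2\ge c_\ell\,\frac{\Cc}{\log(2d)} .
\]
\end{enumerate}
\end{theo}

\noindent The proof is given in Section~\ref{sec:proof-main}.

The theorem is a dichotomy for each design and each constraint. Either $\Cc\lesssim\log(2d)(\M+\nu)$, and the estimator in part~(a) is minimax up to a logarithmic factor and the cost of one parameter. Or there is a gap, and improving on that estimator by more than a logarithmic factor takes a number of queries exponential in the gap.

Some perturbation of $\Theta$ is unavoidable in part~(b), since the minimax rule for any one body can be built into an estimator. The enlargement $\Theta'$ plays the role of a local alternative in the theory of superefficiency. It is obtained by thickening $\Theta$ by vectors with $\|X\theta\|_2\le\sigma$ and then adding one segment. As the theorem states, this leaves both the minimax risk and the guarantee in part~(a) essentially unchanged.

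The gap can be bounded in general. Up to a logarithmic factor, one can always attain the geometric mean of the minimax risk and the risk of least squares.

\begin{cor}\label{cor:gap}
We have $\M\le\Cc\lesssim\log(2d)\sqrt{\M\,\tr\Sigma}\le\sqrt d\,\log(2d)\,(\M+\nu)$.
\end{cor}

Both extremes occur. First, let $\Theta$ be the $\ell_1$ ball of radius $R$, and let $\Sigma$ be diagonal with entries $\nu_1\ge\dots\ge\nu_d$, as in the examples of~\cite{PM}. Put $\nu_{d+1}=0$, and let $k\le d$ be maximal with $\sum_{i\le k}\sqrt{\nu_i}\le R$. Then $\Theta$ contains a box with half-sides $\sqrt{\nu_1},\dots,\sqrt{\nu_k}$, so $\M\gtrsim\sum_{i\le k}\nu_i$. Taking $Z=I-G$ to be the projection on the first $k$ coordinates gives
\[
\Cc\le\sum_{i\le k}\nu_i+R\sqrt{2\nu_{k+1}\log(2d)}\lesssim\sqrt{\log(2d)}\,(\M+\nu).
\]
Second, let $\Sigma=\nu I$ and $\Theta=[-\tau,\tau]^d$ with $\tau^2=\nu/d$. Then $\M\asymp\nu$. Since $\tr Z+\tr G\ge d$ and $\E h_\Theta(G\xi)\ge\tau\sqrt{2\nu/\pi}\,|\tr G|$, we find $\Cc\asymp\sqrt d\,\nu$. So even in the Gaussian sequence model, no efficient general-purpose estimator is close to minimax over all convex bodies.

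\subsection{An estimator that attains the rate}

Given a feasible pair $(Z,G)$, define $\hat\theta_{Z,G}$ as the point $\hat\theta\in\Theta$ satisfying
\begin{equation}\label{eq:VI}
\big\langle (G+2Z)(\ols-\hat\theta),\ \theta-\hat\theta\big\rangle\le0\qquad\text{for all }\theta\in\Theta .
\end{equation}
The matrix $A=G+2Z$ has $\sym A\succeq I$, so this point exists and is unique~\cite{KS}. It can be computed by minimizing the nonnegative convex function $\theta\mapsto h_\Theta(A(\ols-\theta))-\ip{A(\ols-\theta)}{\theta}$ over $\Theta$.

\begin{prop}\label{prop:VI}
For every feasible $(Z,G)$ and every $\ts\in\Theta$,
\[
\E\|\hat\theta_{Z,G}-\ts\|_2^2\le\tr(Z\Sigma)+\E\,h_\Theta(G\xi).
\]
\end{prop}

\noindent The proof is given in Section~\ref{sec:proof-VI}.

For the $\ell_1$ ball, the pair $(Z,G)=(0,\nu\Sigma^{-1})$ gives the constrained Lasso. The pair $(0,I)$ gives the projection of $\ols$ on $\Theta$, which is soft thresholding at a data-dependent level. The two procedures compared in~\cite{PM} thus correspond to two feasible points of the program~\eqref{eq:C}. The estimator of Theorem~\ref{thm:main} uses a nearly optimal one.

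\subsection{Does it help to know that the constraint is an \texorpdfstring{$\ell_1$}{l1} ball?}

Theorem~\ref{thm:main} leaves open that a special algorithm for the $\ell_1$ ball could be minimax at every design. We exclude this, for all polynomial-time algorithms, under the following special case of a conjecture of Mao and Wein~\cite{MW}. They support it with a low-degree lower bound.

\begin{conj}[Planted sparse vector]\label{conj}
Fix $a\in(0,1/4)$, and let $m=\lfloor N^{1-a}\rfloor$ and $k=N^{1/2+2a}$. Let $v\in\R^N$ have independent entries, each $\Normal(0,1/k)$ with probability $k/N$ and zero otherwise. Let $u$ be an independent uniform unit vector in $\R^m$. Given $(u,v)$, let $Y\in\R^{N\times m}$ have independent rows $Y_i\sim\Normal(v_iu,(I-uu^\T)/N)$. Then no randomized polynomial-time algorithm maps $Y$ to $\hat v$ with $\min_\pm\|\hat v\pm v\|_2\to0$ in probability.
\end{conj}

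\begin{theo}\label{thm:l1}
Assume Conjecture~\ref{conj} and fix $\varepsilon>0$. No randomized polynomial-time estimator satisfies
\[
\sup_{\ts\in\Theta}\E\|\hat\theta-\ts\|_2^2\le d^{1/2-\varepsilon}\,(\M+\nu)
\]
for all large $d$, all $\ell_1$ balls $\Theta\subset\R^d$, and all designs of full column rank with $n\le2d$.
\end{theo}

\noindent The proof is given in Section~\ref{sec:proof-l1}. This is the only conditional result in the paper. By Corollary~\ref{cor:gap}, its exponent $1/2$ is exact. Hence polynomial suboptimality at some designs is shared by every efficient estimator.

\subsection{Connections to prior work}

\paragraph{Efficient and nearly minimax estimators.}
Such estimators are known under structural assumptions. These include linear functionals~\cite{Donoho}, ellipsoids~\cite{PWX} and spectratopes~\cite{JN1}, and, in the sequence model, balls of permutation- and sign-invariant norms~\cite{Ney2}. The polyhedral estimates of Juditsky and Nemirovski~\cite{JN2} apply to any convex set, but are proved nearly optimal only in special cases. Neykov~\cite{Ney1} found the minimax rate for every bounded convex set in the sequence model, with an inefficient estimator. Constrained least squares is efficient but can be suboptimal~\cite{BM,Chatterjee,Zhang}. Theorem~\ref{thm:main} shows that some structural assumption is necessary. We know of no earlier characterization of the efficient rate that holds for each constraint and design.

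\paragraph{Arbitrary designs.}
The closest upper bound is due to Zhang~\cite{Zhang}. For prediction error over the $\ell_1$ ball, he is within a factor $\log d$ of minimax at every design. He uses least squares on a subspace and constrained least squares on its complement. The two terms of~\eqref{eq:C} extend this idea to other losses and constraints. Theorem~\ref{thm:l1} shows that, under the conjecture, his conclusion fails for estimation error. Preconditioning the Lasso is studied in~\cite{JR}, and estimation by monotone variational inequalities in~\cite{JN3}.

\paragraph{Computational lower bounds.}
Known lower bounds for sparse regression~\cite{ZWJ,BDT,KKMR} concern the nonconvex set of exactly sparse vectors, whereas our parameter sets are convex. Hiding a long segment from an oracle is the device used in~\cite{Brieden} to show that diameters are hard to approximate. Here the estimator also sees a noisy copy of the segment, and the law of the segment must be adapted to $\Theta$ and $X$. Using one coordinate of a planted instance as the response is an idea from~\cite{BPP,BDT,KKMR}.

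\paragraph{Convex geometry.}
We rely on the inequalities of Pisier and of Figiel and Tomczak-Jaegermann~\cite{FTJ,Pisier}, recalled in Appendix~\ref{app}. They were used algorithmically, for volume computation, in~\cite{DV}.

\section{A closer look at singular designs and general losses}\label{sec:singular}

The results so far tolerate an additive error $\nu$, which is infinite when $d>n$. We now allow any design of rank $r\ge1$ and any seminorm $\|\cdot\|$ on $\R^d$. We compare directly with
\[
\M_{\|\cdot\|}=\inf_{\hat\theta}\sup_{\ts\in\Theta}\E\|\hat\theta-\ts\|^2 .
\]

Constrained least squares has $\E\|X(\hat\theta-\ts)\|_2^2\le\sigma^2r$, so by Lemma~\ref{lem:stat}(a) below it loses a factor of at most order $r$. This loss occurs on the $\ell_1$ ball. Take $\sigma=1$, $X=\operatorname{diag}(1,\sqrt d,\dots,\sqrt d)$, radius $R=\sqrt d/4$ and $\ts=Re_1$, so that $\M\le\tr\Sigma\le2$. With probability tending to one, the Lagrange multiplier of the constrained Lasso exceeds $\sqrt d/8$, since otherwise $\|\hat\theta\|_1\ge d^{-1/2}\sum_{i\ge2}(|w_i|-1/8)>R$. The first coordinate then has squared error of order $d$.

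The best possible exponent lies strictly between $1/2$ and $1$.

\begin{theo}\label{thm:general}
\begin{enumerate}[label=(\alph*)]
\item There is a polynomial-time general-purpose estimator, with preprocessing as in Theorem~\ref{thm:main}, such that for every symmetric convex body and every design of rank $r$,
\[
\sup_{\ts\in\Theta}\E\|\hat\theta-\ts\|^2\lesssim\big(r\log(2r)\big)^{2/3}\,\M_{\|\cdot\|}
\]
holds for all seminorms simultaneously.
\item Let $r$ be sufficiently large, $\sigma=1$ and $X=(rI_r,\,0)\in\R^{r\times2r}$. For every general-purpose estimator making at most $\exp(r^{1/3}/4)$ queries, there are a symmetric convex body $\Theta$, an oracle for it, and $\ts\in\Theta$ with
\[
\E\|\hat\theta-\ts\|_2^2\gtrsim r^{2/3}\,\M(\Theta,X).
\]
\end{enumerate}
\end{theo}

\noindent The proof is given in Section~\ref{sec:proof-general}. The estimator in part~(a) does not depend on the loss, so under covariate shift it needs no information about the target population. The exponent rises to $2/3$ because the constraint can now hide two things: a segment that contains $\ts$, and a slab that makes $\ts$ estimable.

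\section{Proofs}

Throughout, $g$ is a standard Gaussian vector and $B_2$ is the Euclidean unit ball. For a symmetric convex body $K$ and a matrix $H$, put
\[
w_K(H)=\E\,h_K(Hg),\qquad \ell_K(H)=\big(\E\|Hg\|_K^2\big)^{1/2}.
\]
The facts (G1)--(G5) are stated in Appendix~\ref{app}.

\subsection{Two consequences of a small minimax risk}

\begin{lem}\label{lem:stat}
Let $\sigma=1$, let $X$ be arbitrary, and let $M=\M_{\|\cdot\|}$ for a nonzero seminorm. Put $L=X\Theta$, and define on the range of $X$ the norm
\[
\psi(z)=\min\big\{\|\theta\|+\sqrt M\,\|\theta\|_\Theta:X\theta=z\big\}.
\]
\begin{enumerate}[label=(\alph*)]
\item For all $\theta\in\R^d$, we have $\|\theta\|\lesssim\sqrt M\,(\|\theta\|_\Theta+\|X\theta\|_2)$.
\item If $\eta$ is a centered Gaussian vector in the range of $X$, with covariance at most $I$ and $\E\|\eta\|_L^2\le1$, then $\E\,\psi(\eta)^2\lesssim M$.
\end{enumerate}
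\end{lem}

\begin{proof}
By homogeneity, part~(a) is Le Cam's two-point bound for the pair $\{0,\theta\}$ with $\|\theta\|_\Theta+\|X\theta\|_2=1$.

For part~(b), let $\phi(z)$ be a measurably chosen preimage of $z$ with $\|\phi(z)\|_\Theta=\|z\|_L$. Let $f$ be an estimator with maximum risk at most $2M$. Put $\eta_1=\eta/10$ and $y=\eta_1+g$. Given $y$, let $\eta_2$ be an independent draw from the conditional law of $\eta_1$, so that $(\eta_2,y)$ has the same law as $(\eta_1,y)$. By Markov's inequality, for $j=1,2$, both $\phi(\eta_j)\in\Theta$ and $\|f(y)-\phi(\eta_j)\|\le20\sqrt M$ hold with probability at least $0.985$. Using $\phi(\eta_1)-\phi(\eta_2)$ as a preimage, we get $\psi(\eta_1-\eta_2)\le42\sqrt M$ with probability at least $0.97$.

If $S\preceq I$ is the covariance of $\eta_1$, then $\eta_1-\eta_2$ is centered Gaussian with covariance $2S(I+S)^{-1}\succeq S$. Facts (G1) and (G2) now give $\E\,\psi(\eta_1)^2\le\E\,\psi(\eta_1-\eta_2)^2\lesssim M$.
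\end{proof}

\subsection{Proof of Proposition~\ref{prop:VI}}\label{sec:proof-VI}

Write $\ols=\ts+\xi$ and $\Delta=\hat\theta-\ts$. Taking $\theta=\ts$ in~\eqref{eq:VI} gives
\[
\ip{(G+2Z)\Delta}{\Delta}\le\ip{(G+2Z)\xi}{\Delta}.
\]
By feasibility, the left side is at least $\|\Delta\|_2^2+\Delta^\T Z\Delta$. Since $\hat\theta\in\Theta$ and $Z\succeq0$, the right side is at most
\[
h_\Theta(G\xi)-\ip{G\xi}{\ts}+\xi^\T Z\xi+\Delta^\T Z\Delta .
\]
Cancel $\Delta^\T Z\Delta$ and take expectations.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}}\label{sec:proof-main}

For part~(a), replace the expectation in~\eqref{eq:C} by an average over $O(d^2+\log(1/\delta))$ simulated copies of $\xi$. By (G5), with probability $1-\delta$ the new objective is everywhere between $1/2$ and $3/2$ times the true one. Its minimizer therefore has true objective at most $3\Cc$, and Proposition~\ref{prop:VI} applies.

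For the rest we whiten the noise. Put $K=\Sigma^{-1/2}\Theta$, $x^\star=\Sigma^{-1/2}\ts$ and $z=\Sigma^{-1/2}\ols=x^\star+g$. The loss becomes $\|x\|_\Sigma^2=x^\T\Sigma x\le\nu\|x\|_2^2$. The residual $y-X\ols$ is independent of $z$ and has a fixed law, so we count it as internal randomness. Oracles for $\Theta$ and for $K$ are equivalent. With $U=\Sigma^{1/2}Z\Sigma^{1/2}$ and $H=\Sigma^{1/2}G\Sigma^{1/2}$,
\begin{equation}\label{eq:white}
\Cc=\min\{\tr U+w_K(H):U\succeq0,\ U+\sym H\succeq\Sigma\}.
\end{equation}
The dual of this program supplies the law of the hidden segment. Let $\kappa\lesssim\log(2d)$ be the constant in (G3).

\begin{lem}\label{lem:dual}
There is a matrix $0\preceq C\preceq I$ with $\tr(\Sigma C)=\Cc/\kappa$, $\ell_K(C)\le1$, and $\tr(\Sigma C^2)\lesssim\M$.
\end{lem}

Corollary~\ref{cor:gap} follows: $\M\le\Cc$ by Proposition~\ref{prop:VI}, and $(\tr\Sigma C)^2\le\tr(\Sigma)\tr(\Sigma C^2)$ by Cauchy--Schwarz.

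\paragraph{The enlargement.}
Put $s=16t$, and let $P$ be the spectral projection of $C$ for eigenvalues at most $1/s$. Since $C(I-P)\preceq sC^2$, the hypothesis of part~(b), with $c_u$ large, gives $\tr(\Sigma C(I-P))\le\Cc/(2\kappa)$. Hence $D=CP/20$ satisfies, using (G1) and the hypothesis again,
\begin{equation}\label{eq:D}
0\preceq D\preceq\frac Is,\qquad\ell_K(D)\le\frac1{20},\qquad\tr(\Sigma D)\ge\frac{\Cc}{40\kappa},\qquad s\nu\le\Cc .
\end{equation}
Draw $\mu\sim\Normal(0,D)$, and define
\[
K_0=K+\sqrt s\,D^{1/2}B_2,\qquad K_\mu=\conv(K_0\cup\{\mu,-\mu\}).
\]

\begin{lem}\label{lem:negligible}
With probability at least $0.98$, the minimax risk over $K_\mu$ is $\lesssim\M+\nu\log(2d)$ and the value of~\eqref{eq:white} for $K_\mu$ is at most $16\Cc$.
\end{lem}

\paragraph{The segment stays hidden.}
Fix an oracle for $K_0$. Define an oracle for $K_\mu$ that gives the same answer whenever that answer is valid for $K_\mu$. By~\eqref{eq:oracle}, an answer $(x,u)$ remains valid provided that
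\begin{equation}\label{eq:valid}
|\ip u\mu|\le h_{K_0}(u)=h_K(u)+\sqrt s\,\|D^{1/2}u\|_2 .
\end{equation}
Let $x^\star=\mu$, so that $z=\mu+g$, and run the estimator with the oracle for $K_0$. The certificates $u_1,u_2,\dots$ that it receives, and its output $\hat x_0$, depend only on $z$ and the internal randomness. Conditionally on these,
\[
\mu\sim\Normal\big(\bar\mu,\ D(I+D)^{-1}\big),\qquad\bar\mu=D(I+D)^{-1}z .
\]
The vector $\bar\mu$ has the law of $D(I+D)^{-1/2}g$. By (G1) and~\eqref{eq:D}, it lies in $K$ with probability at least $1-1/400$. A union bound gives $|\ip{u_j}{\mu-\bar\mu}|\le\sqrt s\,\|D^{1/2}u_j\|_2$ for all $j$, except with probability $2\e^{t-s/2}\le2\e^{-7}$. So with probability at least $0.99$, all the certificates satisfy~\eqref{eq:valid}. On this event the run with the oracle for $K_\mu$ is identical, and it also outputs $\hat x_0$.

\paragraph{The error is large.}
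The Gaussian quadratic form $V=\|\mu-\bar\mu\|_\Sigma^2$ has $\E V\ge\tr(\Sigma D)/2$ and $\E V^2\le3(\E V)^2$. Anderson's inequality, applied conditionally, and the Paley--Zygmund inequality give
\[
\mathbf P\Big\{\|\hat x_0-\mu\|_\Sigma^2\ge\frac{\Cc}{320\kappa}\Big\}\ge\mathbf P\Big\{V\ge\frac{\E V}4\Big\}\ge\frac3{16}.
\]
This event, the agreement of the two runs, and the conclusion of Lemma~\ref{lem:negligible} hold together with probability at least $3/16-0.03>1/8$. Fix a value of $\mu$ for which their conditional probability is at least $1/8$. Then $\Theta'=\Sigma^{1/2}K_\mu$ and $\ts=\Sigma^{1/2}\mu$ prove part~(b). It remains to prove the two lemmas.

\subsubsection{Proof of Lemma~\ref{lem:dual}}

Attach a multiplier $C_0\succeq0$ to the second constraint in~\eqref{eq:white}. The Lagrangian is
\[
\tr(\Sigma C_0)+\tr\big((I-C_0)U\big)+w_K(H)-\tr(C_0H).
\]
It is bounded below over $U\succeq0$ and $H$ exactly when $C_0\preceq I$ and $\tr(C_0H)\le w_K(H)$ for all $H$, and its infimum is then $\tr(\Sigma C_0)$. Slater's condition holds, so some such $C_0$ has $\tr(\Sigma C_0)=\Cc$. By (G3), $\ell_K(C_0)\le\kappa$. Take $C=C_0/\kappa$. Lemma~\ref{lem:stat}(b), applied to the whitened model with $\eta=Cg$, gives $\tr(\Sigma C^2)=\E\|Cg\|_\Sigma^2\lesssim\M$.

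\subsubsection{Proof of Lemma~\ref{lem:negligible}}

\paragraph{The minimax risk.}
With probability at least $0.99$ we have $\|\mu\|_2\le10\sqrt d$. Fix such a $\mu$. There is a grid $\mathcal A\subset[-1,1]$ of at most $21\sqrt d$ points such that every $x\in K_\mu$ can be written as
\[
x=x_0+b+a\mu,\qquad x_0\in K,\quad\|b\|_2\le2,\quad a\in\mathcal A .
\]
By adding noise, split $z$ into six independent observations $z_1,\dots,z_6\sim\Normal(x,6I)$. Since $K/\sqrt6\subset K$, some estimator $f$ has risk at most $7\M$ over $K$ at this noise level.

Let $\tilde f$ apply $f$ to five observations and return the output whose third smallest $\|\cdot\|_\Sigma$-distance to the five outputs is least. If three outputs are within $\rho$ of $x_0$, then $\tilde f$ is within $3\rho$ of $x_0$. For observations with mean $x_0$, its error therefore exceeds $3\rho$ with probability at most $10(7\M/\rho^2)^3$, and so has fourth moment $\lesssim\M^2$. Shifting the mean by $b$ introduces a likelihood ratio with second moment at most $\e^{20/6}$. By Cauchy--Schwarz, the candidate
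\[
\hat x_a=\tilde f(z_1-a\mu,\dots,z_5-a\mu)+a\mu
\]
has risk $\lesssim\M+\nu$ for the correct value of $a$.

Choose $\hat a\in\mathcal A$ to minimize $\|z_6-\hat x_{\hat a}\|_\Sigma$. Expanding squares gives $\|\hat x_{\hat a}-x\|_\Sigma\le\|\hat x_a-x\|_\Sigma+2\zeta$, where
\[
\zeta=\max_{a'\in\mathcal A}\frac{|\ip{z_6-x}{\Sigma(\hat x_{a'}-\hat x_a)}|}{\|\hat x_{a'}-\hat x_a\|_\Sigma},\qquad\text{with }0/0=0 .
\]
Given the candidates, each ratio is the absolute value of a centered Gaussian with variance at most $6\nu$. Hence $\E\zeta^2\lesssim\nu\log(2d)$.

\paragraph{The value of the program.}
Let $(U,H)$ be optimal for $K$. We regularize it so that it is also cheap on the added directions. Put
\[
A=U+H,\qquad J=(I+A/\nu)^{-1},\qquad A'=AJ=\nu(I-J).
\]
Since $\sym A\succeq\Sigma\succeq0$, we have $\|J\|_{\rm op}\le1$. Writing $x=Jx+A'x/\nu$, we find
\begin{equation}\label{eq:parallel}
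\ip x{A'x}=\ip{Jx}{AJx}+\frac{\|A'x\|_2^2}{\nu}\ge\|Jx\|_\Sigma^2+\|x-Jx\|_\Sigma^2\ge\frac12\|x\|_\Sigma^2 .
\end{equation}
Let $H'=HJ$, and let $U'$ be the positive part of $\sym(UJ)$. By~\eqref{eq:parallel}, the pair $(2U',2H')$ is feasible. Also $\tr U'\le\tr U$, because $UJ$ has nuclear norm at most $\tr U$, and $w_K(H')\le w_K(H)$ by (G1).

Next we bound $\|D^{1/2}H'\|_{\rm F}$. By~\eqref{eq:D} and (G2),
\[
\tr(DA')=\tr(DUJ)+\E\ip{Dg}{H'g}\le\tr U+2\,\ell_K(D)\,w_K(H')\le\Cc .
\]
The identity in~\eqref{eq:parallel}, applied to $A^\T$, gives $\|A'^\T x\|_2^2\le\nu\ip x{A'x}$. Taking $x=\mu$ and averaging, we get $\|D^{1/2}A'\|_{\rm F}^2\le\nu\Cc\le\Cc^2/s$. Since $H'=A'-UJ$ and $\|D^{1/2}UJ\|_{\rm F}\le\Cc/\sqrt s$, it follows that $\|D^{1/2}H'\|_{\rm F}\le2\Cc/\sqrt s$.

As $s\ge16$, Markov's inequality gives $\|H'^\T\mu\|_2\le5\Cc$ with probability at least $0.99$. On this event,
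\[
\tr U'+w_{K_\mu}(H')\le\tr U'+w_K(H')+\sqrt s\,\|D^{1/2}H'\|_{\rm F}+\|H'^\T\mu\|_2\le8\,\Cc .
\]

\subsection{Proof of Theorem~\ref{thm:l1}}\label{sec:proof-l1}

Suppose that such an estimator exists. We may assume $\varepsilon<1/2$. Take $a=\varepsilon/3$ in Conjecture~\ref{conj}, and set $d=N-1$, $R=2\sqrt k$, $\tau^2=2k/N$ and $\sigma=1$.

\paragraph{The reduction.}
For each index $i$, let $Y'$ and $v'$ be $Y$ and $v$ with row $i$ deleted. Let $P$ project on the range of $Y'$, and let $Y'^+$ be the pseudoinverse. With fresh standard Gaussian vectors $g_1,g_2$, run the estimator on
\[
X=\begin{pmatrix}d\,(I-P)\\ \tau^{-1}Y'^+\end{pmatrix},\qquad
y=\begin{pmatrix}g_1\\(\sqrt N\,Y_i+g_2)/\sqrt2\end{pmatrix}.
\]
Normalize $Y'^+\hat\theta$ to a unit vector $\beta^{(i)}$, discarding it if it is zero. Let $\hat\beta$ minimize $\|Y\beta^{(i)}\|_1$ over $i$, and output $Y\hat\beta$.

For the analysis, let $i$ be the first index with $\sqrt k|v_i|\in[1,2]$. Write $\beta_\perp=\beta-\ip u\beta u$. With probability tending to one, $i$ exists, $\|v\|_1\le\sqrt k$, and both $W=Y$ and $W=Y'$ satisfy
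\begin{equation}\label{eq:good}
\tfrac12\|\beta\|_2\le\|W\beta\|_2\le2\|\beta\|_2\quad\text{and}\quad\|W\beta\|_1\ge\tfrac14\sqrt N\,\|\beta_\perp\|_2\qquad\text{for all }\beta .
\end{equation}
Indeed, up to a rotation, the columns of $Y$ are $v$ and $m-1=o(N)$ independent $\Normal(0,I/N)$ vectors. The first claim follows from the usual bounds on Gaussian singular values. The second follows by applying Gaussian concentration and a net argument, as in (G5), to the $(1-o(1))N$ rows outside the support of $v$.

\paragraph{The minimax risk is small.}
By~\eqref{eq:good}, $X$ has full column rank and $\nu\le4\tau^2$. Let $(y_1,y_2)$ be data from~\eqref{eq:model} with this design and any $\ts$ in the $\ell_1$ ball of radius $R$. Let $\theta_0$ minimize $\|y_1-d(I-P)\theta\|_2$ over the ball. Put $\Delta=\ts-\theta_0$ and $\beta=Y'^+\Delta$. Projection on a convex set is a contraction, so $\E\|(I-P)\Delta\|_2^2\le1/d$. By~\eqref{eq:good},
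\[
\|\beta_\perp\|_2\le\frac4{\sqrt N}\|P\Delta\|_1\le\frac{8R}{\sqrt N}+4\|(I-P)\Delta\|_2 .
\]
The statistic $b=\ip u{\tau y_2-Y'^+\theta_0}$ differs from $\ip u\beta$ by a $\Normal(0,\tau^2)$ variable. Since
\[
\Delta=(I-P)\Delta+Y'\beta_\perp+\ip u\beta\,Y'u,
\]
the rule $\theta_0+b\,Y'u$ has risk $\lesssim k/N$. This rule uses $u$, which is allowed because the minimax risk is defined for the fixed matrix $X$. Thus $\M+\nu\lesssim k/N$, and the assumed estimator has risk $\lesssim d^{1/2-3a}k/N=o(1)$.

\paragraph{Recovering the planted vector.}
Put $\ts=\sqrt k\,v_i\,v'=\sqrt k\,v_i\,Y'u$, so that $\|\ts\|_1\le R$. Given $(u,v,Y')$, the simulated response is Gaussian with mean $X\ts$. Its covariance is the identity, except for one eigenvalue equal to $1/2$. Its density is therefore at most $\sqrt2$ times that of $\Normal(X\ts,I)$, and so $\|\hat\theta-\ts\|_2\to0$ in probability.

It follows that $\beta^{(i)}=\pm u+o(1)$, and hence $\|Y\hat\beta\|_1\le\|Y\beta^{(i)}\|_1\le\|v\|_1+o(\sqrt N)=o(\sqrt N)$. By~\eqref{eq:good}, $\|\hat\beta_\perp\|_2\to0$. So $Y\hat\beta=\pm v+o(1)$ in probability, contradicting the conjecture.

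\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof-general}

\subsubsection{The upper bound}

Rescale so that $\sigma=1$, and project $y$ on the range of $X$, which we identify with $\R^r$. Put $L=X\Theta$ and $\lambda=(r\log(2r))^{1/3}$.

\paragraph{Splitting the sample space.}
We first find an orthogonal projection $\Pi$ such that
\begin{equation}\label{eq:split}
w_L(\Pi)\lesssim\lambda^2\qquad\text{and}\qquad\ell_L(I-\Pi)\lesssim\lambda .
\end{equation}
By (G4), some $T\succ0$ has $\ell_L(T)=1$ and $w_L(T^{-1})\lesssim\lambda^3$. By (G1), the spectral projection of $T$ for eigenvalues below $1/\lambda$ satisfies~\eqref{eq:split}.

To compute such a projection, minimize the convex function $\lambda^{-2}w_L(P)+\lambda^{-1}\E\|(I-P)g\|_L$ over $0\preceq P\preceq I$, with the expectations replaced by sample averages. By (G5), the solution $P$ has true objective $\lesssim1$. By (G1) and (G2), its spectral projection for eigenvalues at least $1/2$ satisfies~\eqref{eq:split}.

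\paragraph{The estimator.}
Use constrained least squares on one subspace, and approximately interpolate on the other:
\[
\theta_1\in\argmin_{\theta\in\Theta}\|\Pi(y-X\theta)\|_2,\qquad\hat\Delta\in\argmin_{\Delta\in\R^d}F(\Delta),\qquad\hat\theta=\theta_1+\hat\Delta,
\]
where $F(\Delta)=\|\Delta\|_\Theta+\|X\Delta-(I-\Pi)(y-X\theta_1)\|_2$.

\paragraph{Its risk.}
Write $y=X\ts+g$, and let $b=\Pi X(\ts-\theta_1)$. Optimality of $\theta_1$ gives $\|b\|_2^2\le\ip{\Pi g}{X(\theta_1-\ts)}$. Hence $\E\|b\|_2^2\le w_L(\Pi)\lesssim\lambda^2$.

Fix a nonzero seminorm, with $M$ and $\psi$ as in Lemma~\ref{lem:stat}. Put $\eta=(I-\Pi)g$, and let $\phi$ attain the minimum that defines $\psi(\eta)$. By~\eqref{eq:split} and Lemma~\ref{lem:stat}(b), applied to a constant multiple of $\eta/\lambda$, we have $\E\,\psi(\eta)^2\lesssim\lambda^2M$.

The vector $\Delta_0=\ts-\theta_1+\phi$ satisfies $X\Delta_0-(I-\Pi)(y-X\theta_1)=b$. Therefore
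\[
\|\hat\Delta-\Delta_0\|_\Theta+\|X(\hat\Delta-\Delta_0)\|_2\le F(\hat\Delta)+F(\Delta_0)\le2\big(2+\|\phi\|_\Theta+\|b\|_2\big).
\]
Since $\hat\theta-\ts=(\hat\Delta-\Delta_0)+\phi$, Lemma~\ref{lem:stat}(a) yields
\[
\|\hat\theta-\ts\|\lesssim\sqrt M\,(1+\|b\|_2)+\psi(\eta).
\]
Squaring and taking expectations gives a risk $\lesssim\lambda^2M$.

\subsubsection{The lower bound}

Write $\theta=(x/r,a)$ with $x,a\in\R^r$, so that $y=x+g$, and work in the coordinates $(x,a)$. Put $\rho=r^{1/6}$ and $t=r^{1/3}/4$. Draw $u,v\sim\Normal(0,I/r)$ independently, and define
\[
K_0=\rho B_2\times B_2,\qquad K_{u,v}=\conv\Big(\{(x,a)\in K_0:|\ip ux|\le1\}\cup\{\pm(tu,tv)\}\Big).
\]

\paragraph{The minimax risk is bounded.}
With probability tending to one, $\|u\|_2,\|v\|_2\in[1/2,2]$. Estimate $a$ by $v\ip uy/\|u\|_2^2$. The bias is linear in $(x,a)$, vanishes at $\pm(tu,tv)$, and has norm at most $9$ on the rest of the generating set. The variance is at most $16$. Estimating $x/r$ by zero costs at most $1$. So the minimax risk over $K_{u,v}$ is at most $98$.

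\paragraph{The slab and the segment stay hidden.}
Fix an oracle for $K_0$, and let the oracle for $K_{u,v}$ agree with it whenever possible. An answer $(x,a)$ with certificate $(p,q)$ remains valid for $K_{u,v}$ if
\begin{equation}\label{eq:valid2}
|\ip ux|\le1\qquad\text{and}\qquad t|\ip pu|+t|\ip qv|\le\rho\|p\|_2+\|q\|_2 .
\end{equation}
Let the true parameter be $(tu,tv)$, and run the estimator with the oracle for $K_0$. The run depends only on $y=tu+g$ and the internal randomness. Given these, $v\sim\Normal(0,I/r)$ and
\[
u\sim\Normal\Big(\bar u,\frac I{r+t^2}\Big),\qquad\bar u=\frac{t\,y}{r+t^2}.
\]
With probability tending to one, $\|\bar u\|_2\le2t/\sqrt r=1/(2\rho)$. For a unit vector $b$ determined by the run, each of $|\ip b{u-\bar u}|$ and $|\ip bv|$ exceeds $r^{-1/3}$ with probability at most $2\exp(-r^{1/3}/2)$. Also $r^{-1/3}\le1/(2\rho)$ for $r\ge64$. By a union bound, with probability tending to one, every answer satisfies
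\[
|\ip ux|\le\|x\|_2/\rho,\qquad|\ip pu|\le\|p\|_2/\rho,\qquad|\ip qv|\le r^{-1/3}\|q\|_2 .
\]
These imply~\eqref{eq:valid2}, so the runs with the two oracles coincide.

The output $\hat a$ of the run with $K_0$ is independent of $v$. By Anderson's inequality, $\|\hat a-tv\|_2\ge t/2$ with probability tending to one. Hence, for some $(u,v)$, the minimax risk is at most $98$ while the estimator has risk at least $t^2/8=r^{2/3}/128$.

\appendix

\section{Facts about Gaussian averages}\label{app}

Let $\varphi$ be a seminorm and $K$ a symmetric convex body in $\R^d$. Facts (G1) and (G2) are standard; see~\cite[Chapter~3]{LT}. Fact (G3) is Pisier's $K$-convexity bound, and (G4) is its consequence through~\cite{FTJ}. For both, see~\cite[Chapters~2--3]{Pisier}; we have used (G2) to pass between first and second moments.

\begin{enumerate}[label=(G\arabic*)]
\item For a centered Gaussian vector $\eta$, the first two moments of $\varphi(\eta)$ are nondecreasing in the covariance of $\eta$. In particular, $w_K(HJ)\le\|J\|_{\rm op}\,w_K(H)$ and $\ell_K(HJ)\le\|J\|_{\rm op}\,\ell_K(H)$.

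\item The function $\varphi$ is Lipschitz with constant at most $\sqrt{\pi/2}\,\E\varphi(g)$. The quantity $(\E\varphi(g)^2)^{1/2}$ is at most $2\,\E\varphi(g)$, and at most a universal multiple of the median of $\varphi(g)$.

\item There is a constant $\kappa$ with $1\le\kappa\lesssim\log(2d)$ such that, for every $d\times d$ matrix $C$,
\[
\ell_K(C)\le\kappa\,\sup\{\tr(C^\T H):w_K(H)\le1\}.
\]

\item There is a matrix $T\succ0$ with $\ell_K(T)\,w_K(T^{-1})\lesssim d\log(2d)$.

\item Suppose that $\varphi$ is a norm. Let $g_1,\dots,g_m$ be independent copies of $g$, where $m$ is a sufficiently large universal multiple of $d^2+\log(1/\delta)$. With probability at least $1-\delta$, every $d\times d$ matrix $H$ satisfies
\[
\frac12\,\E\varphi(Hg)\le\frac1m\sum_{j=1}^m\varphi(Hg_j)\le\frac32\,\E\varphi(Hg).
\]
\end{enumerate}

Fact (G5) is an instance of Schechtman's empirical method~\cite{Schechtman}. The map $H\mapsto\E\varphi(Hg)$ is a norm, and its unit sphere has a $1/8$-net of at most $17^{d^2}$ points. At each net point, the sample average is a $\sqrt{\pi/(2m)}$-Lipschitz function of $(g_1,\dots,g_m)$, by (G2). By Gaussian concentration and a union bound, with probability $1-\delta$ it lies in $[3/4,5/4]$ on the whole net. The sample average is itself a seminorm in $H$, so on the unit sphere it lies between $3/4-10/56$ and $10/7$.

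\end{document}
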